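\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[left=2.5cm,right=2.5cm,top=3.2cm,bottom=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\Cb}[1]{C^{#1}_{\mathrm b}}
\newcommand{\sumstar}{\sideset{}{^\star}\sum}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\ASL}{ASL}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of effective equidistribution of horocycle lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vinogradov's rate of equidistribution for curved lifts of
horocycles to $\ASL(2,\Z)\backslash\ASL(2,\R)$. The original proof rests on the Riemann
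hypothesis for curves over finite fields. Ours uses Dirichlet's approximation theorem,
the Cauchy--Schwarz inequality, and van der Corput's second derivative test. It gives the
same exponent, with weaker norms on the test function and on the density.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Elkies and McMullen \cite{EM} determined the gap distribution of $\sqrt n$ modulo $1$ by
showing that certain curves lying over long closed horocycles equidistribute in the space
of affine lattices. They used Ratner's measure classification \cite{Ra}, which gives no
rate. Rates were later found by Str\"ombergsson \cite{S15} for linear lifts, by Browning
and Vinogradov \cite{BV} for rational quadratic lifts, and by Vinogradov \cite{Vi} for
general curved lifts. All three proofs depend on Weil-type bounds for exponential sums
involving modular inverses. The purpose of this paper is to prove the theorem of
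\cite{Vi} without estimating any such sum.

\subsection{Results}
Let $G=\SL(2,\R)\ltimes\R^2$ and $\Gamma=\SL(2,\Z)\ltimes\Z^2$, where vectors are rows and
\[
 (M,\bm v)(M',\bm v')=(MM',\bm vM'+\bm v').
\]
We identify $M$ with $(M,\bm 0)$. The space $Y=\Gamma\backslash G$ is a torus bundle over
$X=\SL(2,\Z)\backslash\SL(2,\R)$, and $\mu_Y$, $\mu_X$ denote the invariant probability
measures. Put
\[
 n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
 a(y)=\begin{pmatrix}\sqrt y&0\\0&1/\sqrt y\end{pmatrix}.
\]
A continuous map $\bm\xi=(\xi_1,\xi_2)\colon\R\to\R^2$ determines the \emph{lift}
$\tilde n(x)=(1,\bm\xi(x))n(x)$ and the function $\Xi(x)=x\xi_1(x)+\xi_2(x)$. Fix a
continuously differentiable probability density $\rho$ supported in an interval of length
one, and set
\[
 \nu_y(f)=\int_\R f(\tilde n(x)a(y))\,\rho(x)\,dx .
\]
By \cite[Th.~2.2]{EM}, $\nu_y\to\mu_Y$ as $y\to0$ if $\Xi$ is Lipschitz and does not agree
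with a rational linear function on a set of positive measure.

Following \cite{Vi}, call the lift \emph{$D$-nice}, where $D\ge2$, if $\Xi$ is twice
continuously differentiable and, for some $x_0\in\R$ and $C_1,C_2>0$,
\begin{equation}\label{eq:nice}
 C_1|x-x_0|^{D-2}\le|\Xi''(x)|\le C_2|x-x_0|^{D-2}\qquad(x\in\supp\rho).
\end{equation}
We write
\[
 C=\max\{C_1^{-1/2},C_2^{1/2}\},\qquad B=\sup_{\supp\rho}\,(|\Xi'|+|\xi_1|).
\]
Note that $C\ge1$, because $C_1\le C_2$.

\begin{theorem}\label{th:main}
Let $\tilde n$ be $D$-nice. For all $f\in\Cb6(Y)$ and $0<y<1$,
\[
 |\nu_y(f)-\mu_Y(f)|\ll (C^{3/2}+B)\,\|f\|_{\Cb6}\,\|\rho'\|_{L^1}\,
 y^{\min\{\frac1{16},\frac1{2D}\}}\log^2(2/y),
\]
with an absolute implied constant.
\end{theorem}

The main theorem of \cite{Vi} bounds the same quantity by
\[
 A(\varepsilon,\eta)\,C\,(C+\|\Xi\|_{\Cb1}+\|\xi_1\|_{L^\infty})\,\|f\|_{\Cb8}\,
 \|\rho\|_{W^{1,1}}^{1-\eta}\|\rho\|_{W^{2,1}}^{\eta}\,
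 y^{\min\{\frac1{16},\frac1{2D}\}-\varepsilon}
\]
for all $\varepsilon>0$ and $\eta\in(0,1)$, with a universal function $A$. This follows
from Theorem~\ref{th:main}, since $C\ge1$, $B\le\|\Xi\|_{\Cb1}+\|\xi_1\|_{L^\infty}$, and
$\|\rho'\|_{L^1}\le\|\rho\|_{W^{1,1}}\le\|\rho\|_{W^{2,1}}$.

\subsection{Discussion}
The proof in \cite{Vi} reduces the problem to the sums
\[
 \sum_{\substack{0\le d<c\\(c,d)=1}}
 e\Big(\frac{l\bar d-kd}{c}-nc\,\Xi\Big(-\frac dc\Big)\Big),
 \qquad d\bar d\equiv1\pmod c .
\]
For $l=0$ they are handled by the second derivative test. For $l\ne0$ they require Weyl
differencing, completion, Bombieri's bound \cite{Bo} for prime moduli, and the bound of
Cochrane and Zheng \cite{CZ} for prime powers.

We need only sums of the first kind. We stop the flow $a(y)$ at an intermediate time, and
absorb the remaining time into the test function, which we also average along $n(t)$. If
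$f$ has mean zero on the fibers of $Y\to X$, the resulting function $F$ is small in mean
square on the fibers. It also varies slowly with the base point. Now the piece of the curve
near a fraction $p/q$ depends on $p$ in three ways: through one base coordinate, which
encodes the inverse of $p$ modulo $q$, and through two fiber coordinates, the first of
which is $q\,\Xi(p/q)$. We can afford to take the worst case in the base coordinate and in
the second fiber coordinate. What remains is a trigonometric polynomial evaluated at the
points $q\,\Xi(p/q)$, and its mean square over $p$ is controlled by the second derivative
test.

Several ingredients are borrowed. The Fourier expansion along the fibers and the treatment
of its constant term are those of \cite{S15}. Averaging along a unipotent subgroup before
applying Cauchy--Schwarz is a device of Venkatesh \cite{Ve}; see also Ubis \cite{Ub} and,
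for horocycle lifts, Pattison \cite{Pa}. The inequality that removes the base coordinate
is the one in Gallagher's proof of the large sieve \cite{Ga}. Covering by arcs around
fractions comes from the circle method, which Radziwi\l\l{} and Technau \cite{RT} applied
to $\sqrt n$ modulo $1$. The closest strategy is that of Kim \cite{Ki}, who, following
\cite{BFLM}, also avoids Kloosterman sums by proving non-concentration in the fibers at an
earlier time. His theorem concerns linear lifts, in all dimensions, with an unspecified
exponent. For more recent effective results on unipotent orbits in semidirect products, see
\cite{Li,SSV}.

Apart from Dirichlet's theorem, we quote two results, both of which are also used in
\cite{Vi}. They are the second derivative test \eqref{eq:vdc} and the equidistribution of
horocycles in the base $X$, \eqref{eq:horocycle}.

\subsection{Plan of paper}
Section~\ref{sec:sums} proves the mean value estimate at the points $q\,\Xi(p/q)$.
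Section~\ref{sec:fourier} extracts the main term and bounds the Fourier coefficients of
$F$. Section~\ref{sec:error} combines the two and proves Theorem~\ref{th:main}.

\subsection{Notation}
All implied constants are absolute, and $e(x)=e^{2\pi ix}$. Functions on $Y$ are viewed as
left $\Gamma$-invariant functions on $G$. The matrices
\[
 X_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
 X_2=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
 X_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\]
and the standard basis $X_4,X_5$ of $\R^2$ span the Lie algebra of $G$, and act as
left-invariant differential operators. The norm $\|f\|_{\Cb k}$ is the sum of the supremum
norms of the derivatives of $f$ by monomials of degree at most $k$ in the $X_i$. We write
$M^*$ for the inverse transpose of $M$, so that $(MM')^*=M^*M'^*$.

\section{Exponential sums}\label{sec:sums}

In this section $J$ is a compact interval of length $L\le1$ on which
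$|\Xi''|\ge\kappa>0$, and
\[
 V=\int_J|\Xi''(x)|\,dx\ge\kappa L .
\]
For an integer $q\ge1$, sums over $p\in qJ$ run over the integers $p$ with $p/q\in J$.

We use van der Corput's test in the following form \cite[Ch.~1, Th.~2.7]{KN}. If
$p_1<p_2$ are integers, and $\phi\in C^2[p_1,p_2]$ is real with $|\phi''|\ge\sigma>0$, then
\begin{equation}\label{eq:vdc}
 \Big|\sum_{p_1\le p\le p_2}e(\phi(p))\Big|
 \le\big(|\phi'(p_2)-\phi'(p_1)|+2\big)\big(4\sigma^{-1/2}+3\big).
\end{equation}
For an integer $h\ne0$, take $\phi(p)=hq\,\Xi(p/q)$ and $\sigma=|h|\kappa/q$. We obtain
\begin{equation}\label{eq:S}
 S(h):=\sum_{p\in qJ}e\big(hq\,\Xi(p/q)\big)
 \ll(|h|V+1)\Big(\frac q{|h|\kappa}\Big)^{1/2}+1 .
\end{equation}
Indeed, this follows from \eqref{eq:vdc} if $\sigma\le1$, and from the trivial bound
$qL+1\le|h|V/\sigma+1$ if $\sigma>1$.

For $K\ge\frac12$, define the weight $w_K(r)=K^{-1}(1+|r|/K)^{-2}$ on $\Z$.

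\begin{lemma}\label{lem:mean}
If $|c_r|\le w_K(r)$ for all $r\in\Z$, then
\[
 \frac1q\sum_{p\in qJ}\Big|\sum_{r\in\Z}c_r\,e\big(rq\,\Xi(p/q)\big)\Big|\ll\Delta(q,K),
\]
where
\[
 \Delta(q,K)=K^{-1/2}+q^{-1/2}+V^{1/2}\Big(\frac K{\kappa q}\Big)^{1/4}
 +\frac{L^{1/2}}{(\kappa qK)^{1/4}} .
\]
\end{lemma}

\begin{proof}
Comparison with integrals gives
\[
 \sum_r w_K(r)\ll1,\qquad \sum_{h\ne0}w_K(h)|h|^{\pm1/2}\ll K^{\pm1/2}.
\]
Also $\sum_rw_K(r)w_K(r-h)\ll w_K(h)$, because one of $|r|$ and $|r-h|$ is at least
$|h|/2$.

If $qL<1$, there is at most one $p$, and the left side of the lemma is $O(1/q)$. Otherwise
there are at most $2qL$ values of $p$. Expanding the square, and using \eqref{eq:S} for
$h\ne0$, we find
\[
 \sum_{p\in qJ}\Big|\sum_rc_r\,e\big(rq\,\Xi(p/q)\big)\Big|^2
 \ll\sum_{h\in\Z}w_K(h)|S(h)|
 \ll\frac qK+1+V\Big(\frac{qK}\kappa\Big)^{1/2}+\Big(\frac q{\kappa K}\Big)^{1/2}.
\]
Now apply the Cauchy--Schwarz inequality, and use $L\le1$ in the first three terms.
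\end{proof}

\section{Fourier decomposition}\label{sec:fourier}

For $M\in\SL(2,\R)$ and $\bm m\in\Z^2$, let
\[
 \widehat f(M,\bm m)=\int_{\R^2/\Z^2}f((1,\bm z)M)\,e(-\bm m\cdot\bm z)\,d\bm z .
\]
Since $(1,\bm z)M(1,\bm v)=(1,\bm z+\bm vM^{-1})M$, applying $X_4$ or $X_5$ to $f$
multiplies $\widehat f(M,\bm m)$ by the first or second coordinate of $2\pi i\,\bm mM^*$.
Hence
\begin{equation}\label{eq:decay}
 \widehat f(M,\bm m)\ll\|f\|_{\Cb5}\,(1+|\bm mM^*|)^{-5}.
\end{equation}

The main term comes from the fiber average $f_0(M)=\widehat f(M,\bm0)$. This is a function
on $X$, which we also regard as a function on $Y$. It satisfies $\mu_X(f_0)=\mu_Y(f)$.
Moreover $\|f_0\|_{\Cb k}\le\|f\|_{\Cb k}$, because fiber averaging commutes with right
translations. By \cite[Th.~1]{S13}, in the form recorded in \cite[Th.~1.5]{S15}, for
$g\in\SL(2,\R)$ and $T\ge1$ we have
\begin{equation}\label{eq:horocycle}
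 \frac1T\int_0^Tf_0(gn(t))\,dt-\mu_X(f_0)
 \ll\|f_0\|_{\Cb4}\,y_g^{1/2}\log^3(2+1/y_g),
\end{equation}
where $(Ty_g)^{-1/2}$ is the length of a shortest nonzero vector of $\Z^2ga(T)$.

Let $I=[\alpha,\alpha+L]$ with $y\le L\le1$, and take $g=n(\alpha)a(y)$ and $T=L/y$. A
shortest nonzero vector of $\Z^2n(\alpha)a(L)$ has length between $\sqrt L$ and $2$, so
$y/4\le y_g\le y/L^2$. Therefore
\begin{equation}\label{eq:mainterm}
 \int_I\big(f_0(\tilde n(x)a(y))-\mu_Y(f)\big)\,dx
 \ll\|f\|_{\Cb4}\,y^{1/2}\log^3(2/y).
\end{equation}
For $L<y$ this bound is trivial, so it holds for every interval of length at most one.

To treat the other Fourier coefficients, fix once and for all a smooth probability density
$\psi$ supported in $[-1,1]$. For $R\ge1$, put
\begin{equation}\label{eq:F}
 F(g)=\int_\R\psi(t)\,f\big(g\,n(t)\,a(R^{-2})\big)\,dt .
\end{equation}
The next lemma bounds the coefficients of $F$, and shows that differentiating along
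$\SL(2,\R)$ costs no power of $R$.

\begin{lemma}\label{lem:coeff}
Suppose that $\|f\|_{\Cb6}\le1$, and that $Z\in\mathfrak{sl}(2,\R)$ has entries of absolute
value at most $2$. For $\bm m\ne\bm0$ and $\bm\lambda=\bm mM^*$,
\[
 |\widehat F(M,\bm m)|+|\widehat{ZF}(M,\bm m)|
 \ll\frac1{R|\bm\lambda|}\Big(1+\frac{|\bm\lambda|}R\Big)^{-3}.
\]
\end{lemma}

\begin{proof}
We have $\widehat F(M,\bm m)=\int\psi(t)\widehat f(Mn(t)a(R^{-2}),\bm m)\,dt$, and
\[
 \bm m\big(Mn(t)a(R^{-2})\big)^*=\big(R(\lambda_1-t\lambda_2),\ \lambda_2/R\big).
\]
For $|t|\le1$ this vector has length $\gg|\bm\lambda|/R$. Thus \eqref{eq:decay} gives
\[
 \widehat F(M,\bm m)\ll\Big(1+\frac{|\bm\lambda|}R\Big)^{-3}
 \int_{-1}^1\frac{dt}{(1+R|\lambda_1-t\lambda_2|)^2}.
\]
The integral is $O(1/(R|\bm\lambda|))$. If $|\lambda_1|\le2|\lambda_2|$, this is seen by
extending it to $\R$; otherwise use $|\lambda_1-t\lambda_2|\ge|\lambda_1|/2$. So far we
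have used only bounds for $\sup|\psi|$ and $\|f\|_{\Cb5}$.

Next write $n(-t)Zn(t)=\sum_{i=1}^3b_i(t)X_i$, where the $b_i$ are polynomials of degree at
most two with bounded coefficients. Then
\[
 ZF(g)=\int_\R\psi(t)\,\big[R^2b_1(t)X_1f+R^{-2}b_2(t)X_2f+b_3(t)X_3f\big]
 \big(gn(t)a(R^{-2})\big)\,dt .
\]
But $R^2(X_1f)(gn(t)a(R^{-2}))=\partial_t\,f(gn(t)a(R^{-2}))$. After an integration by
parts, $ZF$ is therefore a sum of three functions of the form \eqref{eq:F}, with
$(\psi,f)$ replaced by
\[
 (-(b_1\psi)',\,f),\qquad(R^{-2}b_2\psi,\,X_2f),\qquad(b_3\psi,\,X_3f).
\]
The first part of the proof applies to each of them.
\end{proof}

\section{Error terms}\label{sec:error}

Define $R>1$, $Q$, and $\cL$ by
\[
 y=R^{-8},\qquad Q=R^3,\qquad \cL=\log(2/y),
\]
so that $a(y)=a(Q^{-2})a(R^{-2})$. We first treat intervals on which $|\Xi''|$ is bounded
below.

\begin{proposition}\label{prop:interval}
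Suppose that $f_0=0$ and $\|f\|_{\Cb6}\le1$. Let $J$, $L$, $\kappa$, $V$ be as in
Section~\ref{sec:sums}, with $J\subset\supp\rho$. Then
\[
 E(J):=\int_Jf(\tilde n(x)a(y))\,dx
 \ll\cL\,\Big(\frac{1+B+V^{1/2}\kappa^{-1/4}}{R^{1/2}}
 +\frac{L^{1/2}\kappa^{-1/4}}R\Big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: arcs around fractions.}
Write $\Phi(x)=f(\tilde n(x)a(y))$. Let $J'$ be the set of $x\in J$ at distance at least
$1/Q$ from both endpoints. Translating the variable of integration, we have
\begin{equation}\label{eq:shift}
 E(J)=\int_{J'}\int_\R\psi(t)\,\Phi(x+t/Q^2)\,dt\,dx+O(1/Q).
\end{equation}
By Dirichlet's theorem, each $x\in J'$ can be written as
\[
 x=p/q+u,\qquad(p,q)=1,\qquad1\le q\le Q,\qquad|u|\le1/(qQ).
\]
Then $p/q\in J$. For $|t|\le1$, the point $x'=x+t/Q^2$ also lies in $J$, and
$|x'-p/q|\le2/(qQ)$. Put
\[
 g_p=\big(1,(0,\Xi(p/q))\big)\,n(p/q+u)\,a(Q^{-2}),
\]
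suppressing the dependence on $q$ and $u$. The group law gives
\[
 \tilde n(x')a(y)=g_p\,n(t)\,a(R^{-2})\,(1,\bm v),\qquad
 \bm v=\big(R^{-4}\xi_1(x'),\ R^4(\Xi(x')-\Xi(p/q))\big).
\]
Since $|\bm v|\ll BR/q$, the inner integral in \eqref{eq:shift} equals $F(g_p)+O(BR/q)$,
with $F$ as in \eqref{eq:F}. For each $q$ there are at most $2q$ values of $p$, and $u$
ranges over an interval of length $2/(qQ)$. Hence
\begin{equation}\label{eq:arcs}
 E(J)\ll\frac1Q+\frac1Q\sum_{q\le Q}\bigg(\frac{BR}q
 +\sup_{|u|\le1/(qQ)}\frac1q\sumstar_{p\in qJ}|F(g_p)|\bigg),
\end{equation}
where the star restricts the sum to $(p,q)=1$.

\medskip
\emph{Step 2: the sum over $p$.}
Fix $q$ and $u$. For each $p$ coprime to $q$, choose $\gamma_p\in\SL(2,\Z)$ with bottom row
$(-q,p)$. Then
\[
 \gamma_pg_p=\big(1,(q\,\Xi(p/q),\beta_p)\big)M_p,\qquad
 M_p=\gamma_p\,n(p/q+u)\,a(Q^{-2}),
\]
for some $\beta_p\in\R$. The bottom row of $M_p$ is $-(q/Q,qQu)$, which does not depend on
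$p$. Its length $\ell$ satisfies $q/Q\le\ell\le\sqrt2$. By the Iwasawa decomposition,
\[
 M_p=M(\tau_p),\qquad\text{where}\quad M(\tau)=n(\tau)\,a(\ell^{-2})\,k
\]
and $k\in\SO(2)$ does not depend on $p$. Replacing $\gamma_p$ by $n(j)\gamma_p$ with
$j\in\Z$, we may assume that $\tau_p\in[0,1]$. With
$c_{r,s}(\tau)=\widehat F(M(\tau),(r,s))$, the Fourier expansion of $F$ reads
\begin{equation}\label{eq:expansion}
 F(g_p)=\sum_{s\in\Z}e(s\beta_p)\sum_{r\in\Z}c_{r,s}(\tau_p)\,e\big(rq\,\Xi(p/q)\big).
\end{equation}
Here $c_{0,0}=0$, because $f_0=0$.

We have $M(\tau+\tau')=M(\tau)\exp(\tau'Z)$ with $Z=\ell^2k^{-1}X_1k$. So
$c_{r,s}'(\tau)=\widehat{ZF}(M(\tau),(r,s))$, and Lemma~\ref{lem:coeff} bounds both
$c_{r,s}$ and $c'_{r,s}$. The relevant vector is
\[
 \bm\lambda=(r,s)M(\tau)^*=\big(\ell(r-\tau s),\ s/\ell\big)k .
\]
For $\tau\in[0,1]$ it satisfies $|s|/\ell\le|\bm\lambda|$ and
$\ell|r|\le\ell|r-\tau s|+2|s|/\ell\le3|\bm\lambda|$. Put $K=R/\ell$, so that
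\begin{equation}\label{eq:K}
 R/\sqrt2\le K\le R^4/q .
\end{equation}
For $s\ne0$ we have $R|\bm\lambda|\ge K|s|$, and the lemma gives
\begin{equation}\label{eq:snonzero}
 |c_{r,s}(\tau)|+|c'_{r,s}(\tau)|\ll\frac{w_K(r)}{|s|(1+|s|/R)} .
\end{equation}
For $s=0$ we have $|\bm\lambda|=\ell|r|$, and it gives
\begin{equation}\label{eq:szero}
 \sum_{r\ne0}|c_{r,0}(\tau)|
 \ll\frac1{R\ell}\sum_{r\ge1}\frac1{r(1+r/K)^3}\ll\frac{\cL R^2}q .
\end{equation}

In \eqref{eq:expansion}, bound the term $s=0$ by \eqref{eq:szero}. For each $s\ne0$, apply
the inequality
\[
 |\phi(\tau_p)|\le\int_0^1\big(|\phi(\tau)|+|\phi'(\tau)|\big)\,d\tau
 \qquad(\phi\in C^1[0,1])
\]
to the sum over $r$. This sum may be differentiated term by term, by \eqref{eq:snonzero}.
Both $\beta_p$ and $\tau_p$ have now disappeared, and by positivity we may drop the
condition $(p,q)=1$:
\[
 \frac1q\sumstar_{p\in qJ}|F(g_p)|\ll\frac{\cL R^2}q
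 +\sum_{s\ne0}\sum_{i=0}^1\int_0^1\frac1q\sum_{p\in qJ}
 \Big|\sum_rc_{r,s}^{(i)}(\tau)\,e\big(rq\,\Xi(p/q)\big)\Big|\,d\tau .
\]
Since $\sum_{s\ne0}|s|^{-1}(1+|s|/R)^{-1}\ll\cL$, Lemma~\ref{lem:mean} and
\eqref{eq:snonzero} yield
\begin{equation}\label{eq:psum}
 \frac1q\sumstar_{p\in qJ}|F(g_p)|\ll\cL\Big(\frac{R^2}q+\Delta(q,K)\Big).
\end{equation}

\medskip
\emph{Step 3: the sum over $q$.}
By \eqref{eq:K}, uniformly in $u$,
\[
 \Delta(q,K)\ll R^{-1/2}+\big(1+V^{1/2}\kappa^{-1/4}R\big)q^{-1/2}
 +L^{1/2}(\kappa R)^{-1/4}q^{-1/4}.
\]
Insert \eqref{eq:psum} into \eqref{eq:arcs}. The operation $Q^{-1}\sum_{q\le Q}$ turns
$q^{-1/4}$, $q^{-1/2}$, and $q^{-1}$ into $O(R^{-3/4})$, $O(R^{-3/2})$, and
$O(\cL R^{-3})=O(R^{-5/2})$, respectively. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\theta=\min\{\frac1{16},\frac1{2D}\}$, so that $y^\theta=\max\{R^{-1/2},R^{-4/D}\}$.
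We claim that, for every compact interval $I\subset\supp\rho$,
\begin{equation}\label{eq:claim}
 \int_I\big(f(\tilde n(x)a(y))-\mu_Y(f)\big)\,dx
 \ll(C^{3/2}+B)\,\|f\|_{\Cb6}\,\cL^2y^\theta .
\end{equation}
By \eqref{eq:mainterm}, we may replace $f$ by $f-f_0$. After scaling, we may thus assume
that $f_0=0$ and $\|f\|_{\Cb6}\le1$.

The points $x_0\pm2^{-j/D}$, for integers $j$ with $1\le2^j\le R^4$, cut $I$ into $O(\cL)$
intervals $J$. Each is of one of three kinds.
\begin{enumerate}
\item On $J$ we have $|x-x_0|\le2^{1/D}R^{-4/D}$. Then trivially $E(J)\ll R^{-4/D}$.

\item On $J$ we have $\delta\le|x-x_0|\le2^{1/D}\delta$, where $R^{-4/D}\le\delta\le1$.
Then $L\le\delta$, and by \eqref{eq:nice} we may take $\kappa=C^{-2}\delta^{D-2}$, while
$V\le2C^2\delta^{D-2}$. Hence $V^{1/2}\kappa^{-1/4}\ll C^{3/2}$. Since $\delta^{1-D/4}$ is
monotone in $\delta$, we also have
\[
 L^{1/2}\kappa^{-1/4}R^{-1}\le C^{1/2}\delta^{1-D/4}R^{-1}
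 \le C^{1/2}\max\{R^{-1},R^{-4/D}\}.
\]

\item On $J$ we have $|x-x_0|\ge1$. Then we may take $\kappa=C^{-2}$, and $V\le2B$ because
$\Xi''$ has constant sign on $J$. Hence $V^{1/2}\kappa^{-1/4}\ll C+B$ and
$L^{1/2}\kappa^{-1/4}\le C^{1/2}$.
\end{enumerate}
Using Proposition~\ref{prop:interval} for the last two kinds, we get
$E(J)\ll(C^{3/2}+B)\cL y^\theta$ in every case. Summing over $J$ proves \eqref{eq:claim}.

Finally, let $\Psi(x)$ denote the integrand in \eqref{eq:claim}, for general $f$. On each
connected component $(\alpha,\beta)$ of $\{\rho>0\}$, the density $\rho$ vanishes at both
endpoints, so
\[
 \int_\alpha^\beta\Psi(x)\rho(x)\,dx
 =-\int_\alpha^\beta\rho'(x)\int_\alpha^x\Psi(t)\,dt\,dx .
\]
Bound the inner integral by \eqref{eq:claim}, and sum over the components. The left sides
add up to $\nu_y(f)-\mu_Y(f)$, and the theorem follows.
\end{proof}

\end{document}
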